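\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Non-uniqueness for the shape and the surface impedance of an obstacle from two and three far field measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the far field patterns of two plane waves do not determine the shape of an obstacle with unknown surface impedance, whatever the dimension, the wave number and the two directions. The examples are concentric balls, which can be arbitrarily small. In the plane we prove that any three plane waves fail as well, and that any two fail even for real positive impedances.
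\end{abstract}

\section{Introduction}

Let a plane wave of wave number $k>0$ and direction $d\in\mathbb S^{n-1}$ hit an obstacle $D\subset\R^n$ whose boundary carries an absorbing coating of impedance $\lambda$. The total field $u=e^{ikx\cdot d}+u^s$ solves
\begin{equation}\label{Sc}
\left\{\begin{array}{ll}
\Delta u+k^2u=0&\mbox{in }\R^n\setminus\overline D,\\[2pt]
\partial_\nu u+i\lambda(x)u=0&\mbox{on }\partial D,\\[2pt]
r^{\frac{n-1}2}(\partial_ru^s-iku^s)\to0&\mbox{as }r=|x|\to\infty,
\end{array}\right.
\end{equation}
where $\nu$ points out of $D$. The far field pattern $u_\infty$ is defined by
$$u^s(x)=r^{-\frac{n-1}2}e^{ikr}\big(u_\infty(x/r;d)+O(1/r)\big).$$
The \emph{inverse problem} is to find both $D$ and $\lambda$ from $u_\infty(\cdot\,;d)$ for a few directions $d$.

When $D$ is known, one direction is enough. Cakoni and Colton \cite{cc} studied this case for partially coated obstacles, and Sincich \cite{s06} proved a stability estimate for a Lipschitz continuous real $\lambda$. When $D$ is unknown, the data for all directions determine $D$ and $\lambda$ \cite{ck}. Reconstruction methods use far fewer directions \cite{kr}, and one wants to know how many are needed.

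Two classical results suggest that two directions might do. For the Laplace equation with a real Robin coefficient, two suitable measurements determine an unknown boundary together with its coefficient. This is due to Bacchelli \cite{ba} and to Pagani and Pierotti \cite{pp}, and a stability estimate is in \cite{s10}. For sound-soft obstacles that are small compared with the wavelength, a single plane wave suffices \cite{cs}.

It was recently shown that one plane wave is not enough in general. Wu and Yang \cite{wy} and Yin \cite{yin} constructed distinct sound-soft obstacles with a common far field pattern. Diao, Liu and Tao \cite{dlt} did so for the Dirichlet, Neumann and impedance conditions. Each of these examples is built for one incident wave. Wu and Yang ask, for sound-soft obstacles, whether two nonparallel directions can fail as well \cite[Section 7]{wy}.

We answer the corresponding question for coated obstacles. In every dimension, \emph{any} two plane waves fail to determine even the radius of a small coated ball (Theorem \ref{balls}). In dimensions two and three the radii of the two balls can differ by a factor of five. In the plane, \emph{any} three plane waves fail, and any two fail within the class of real positive impedances considered in \cite{cc,s06} (Theorem \ref{plane}). The sound-soft question itself is not addressed here, nor do we decide whether some larger finite number of waves always suffices.

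The numbers three and two have a heuristic meaning. We look for nested obstacles such that the total fields of the inner one also satisfy an impedance condition on the boundary of the outer one. Each wave imposes one complex equation on that boundary. The two shapes and the two impedances provide six real functions, or four if the impedances are real. Theorem \ref{plane} attains both counts.

Both theorems are proved in three steps.
\begin{description}
\item[i)] We find two concentric spheres and two constant impedances for which a few separated solutions satisfy both boundary conditions.
\item[ii)] We show that this configuration survives a perturbation of the incident fields, provided that the impedances, and in Theorem \ref{plane} also the shapes, are adjusted.
\item[iii)] We produce the required incident fields from plane waves. For balls they appear in the low frequency limit. In the plane they are synthesized by a distant lens.
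\end{description}

The scheme of two nested surfaces and a distant scatterer is that of \cite{wy,yin}, where Green's identity is also used to recover an equation left out of the implicit function theorem. A large exponential weight that makes the top shift of spherical harmonics dominate appears in \cite{wy}. The conformal cylinder of double width and the weight in Lemma \ref{smooth} are taken from \cite{yin}.

Several waves bring new difficulties. For balls in dimension $n\ge3$ there is no axial symmetry, and the linearized problem has an infinite-dimensional cokernel. We remove it by using the reflection that exchanges the two directions, in spaces adapted to division by $x_n$. In the plane, the three-wave system degenerates at low frequency because of conformal invariance, so we start from an annulus of width comparable to the wavelength. Finally, one lens has to shape several waves independently.

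\section{Main assumptions and results}
\subsection{Hypotheses and notation}

An \emph{obstacle} is a bounded open set with $C^2$ boundary and connected exterior. An \emph{impedance} is a continuous function $\lambda:\partial D\to\mathbb C$ with $\Re\lambda>0$. For such data, problem \eqref{Sc} has exactly one solution, and the same holds for any incident field that solves the Helmholtz equation near $\overline D$ (see \cite{ck}; the proof is the same in all dimensions).

Two pairs $(D_1,\lambda_1)$ and $(D_2,\lambda_2)$ are \emph{indistinguishable} by the directions $d_1,\dots,d_J$ if their far field patterns agree on $\mathbb S^{n-1}$ for each of these directions. We write $B_r$ for the ball of radius $r$ about the origin, and $J_s$, $H_s=H_s^{(1)}$ for the Bessel and Hankel functions.

\subsection{The main results}

\begin{theorem}[Two waves and concentric balls]\label{balls}
For every $n\ge2$ there is $\beta_n>1$, with $\beta_2,\beta_3>5$, such that the following holds. For each $\beta\in(1,\beta_n)$ there is $\eps_0=\eps_0(n,\beta)>0$ such that, for any two directions $d_1\ne d_2$ and any $a,k>0$ with $ka<\eps_0$, there are real analytic impedances $\lambda_1$ on $\partial B_a$ and $\lambda_2$ on $\partial B_{\beta a}$ for which $(B_a,\lambda_1)$ and $(B_{\beta a},\lambda_2)$ are indistinguishable by $d_1,d_2$.
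\end{theorem}

\begin{theorem}[Three waves, and real impedances]\label{plane}
Let $n=2$, $k>0$, and let $\sigma\ge3$ be an integer. Suppose we are given
\begin{description}
\item[(I)] three distinct directions, or
\item[(II)] two distinct directions.
\end{description}
Then there are strictly convex $C^\sigma$ domains $K,O$ with $\overline K\subset O$, a finite union $M$ of discs with $\overline M\cap\overline O=\emptyset$, and $C^{\sigma-1}$ impedances $\lambda_1,\lambda_2$ that agree on $\partial M$, such that $(K\cup M,\lambda_1)$ and $(O\cup M,\lambda_2)$ are indistinguishable by the given directions. In case \textup{(II)} both impedances are real and positive.
\end{theorem}

\begin{remark}
The impedances in Theorem \ref{balls} cannot both be real when $ka$ is small. Indeed, a nontrivial combination $u$ of the two total fields has mean zero in the shell $B_{\beta a}\setminus\overline{B_a}$. It satisfies both boundary conditions, so for real impedances the real part of Green's identity gives $\int|\nabla u|^2=k^2\int|u|^2$ over the shell. Poincar\'e's inequality then forces $u=0$, which is impossible by unique continuation.
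\end{remark}

\section{The direct scattering problem}
\subsection{Radiating waves outside a ball}

Put $p=(n-2)/2$ and $q=p+1$. Let $\mathcal H_l$ be the space of spherical harmonics of degree $l$, let $f_l$ be the component of $f$ in $\mathcal H_l$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb S^{n-1})$. The operator $\Lambda$ acts on $\mathcal H_l$ as multiplication by $l+p$.

We represent a field $u$ by $\psi(t,\omega)=e^{pt}u(e^t\omega)$. In degree $l$, the radiating solutions are then the multiples of $H_{l+p}(ke^t)$. Fix $\beta=e^T>1$ and set
$$N_s(z)=-\frac{zH_s'(z)}{H_s(z)},\qquad \N_t=N_\Lambda(ke^t),\qquad E=\frac{H_\Lambda(k\beta)}{H_\Lambda(k)} .$$
A radiating $\psi$ satisfies $\partial_t\psi=-\N_t\psi$ and $\psi(T)=E\psi(0)$. The Wronskian formula gives $\Im N_s(z)<0$ for $z>0$.

\begin{lemma}[Low frequencies]\label{low}
As $k\to0$, the eigenvalues of $\N_t-\Lambda$ and of $\beta^\Lambda E-1$ tend to zero, uniformly in $l$ and in $t\in[0,T]$. Moreover $N_0(z)\log(1/z)\to1$ as $z\to0$.
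\end{lemma}
\begin{proof}
We have $N_s(z)=s-zH_{s-1}(z)/H_s(z)$. By Nicholson's formula \cite[10.9.30]{dlmf}, $|H_s(z)|$ increases with $|s|$. Hence $|N_s(z)-s|\le z$ for $s\ge1/2$. The case $s=0$ follows from the expansions of $H_0$ and $H_1$ at the origin. Finally, $E=\exp(-\int_0^T\N_t\,dt)$.
\end{proof}

For $\rho\ge2$ and $\sigma\ge p$, let $\A^\sigma_\rho$ be the space of functions with finite norm
$$\|f\|_{\rho,\sigma}=\sum_l\rho^l(1+l)^\sigma\|f_l\| .$$
Its elements are real analytic, and it is an algebra. Indeed, $f_lg_j$ has degree at most $l+j$, and $\|f_lg_j\|\le C(1+\min(l,j))^p\|f_l\|\|g_j\|$. Summing a geometric series, we get
$$\|f_lg_j\|_{\rho,\sigma}\le C\rho^{l+j}(1+l+j)^\sigma\|f_lg_j\|\le C\|f_l\|_{\rho,\sigma}\|g_j\|_{\rho,\sigma}.$$

For $f\in\mathcal H_l$ write $x_nf=x^+f+x^-f$ with $x^\pm f\in\mathcal H_{l\pm1}$. The words \emph{even} and \emph{odd} refer to the reflection $x_n\mapsto-x_n$. With $\sigma=n$, define
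\begin{align*}
Z^o_\rho&=\{f\mbox{ odd}:\|f\|_{\rho,\sigma}<\infty\},\\
Z^e_\rho&=\{f\mbox{ even}:\|x^+f\|_{\rho,\sigma}<\infty\},\\
W^j_\rho&=(1+\Lambda)^{-1}Z^j_\rho\qquad(j=e,o),
\end{align*}
each with the norm indicated by its definition. Bounded functions of $\Lambda$ act boundedly on all these spaces, and $\beta^{-\Lambda}$ maps $Z^j_\rho$ isomorphically onto $Z^j_{\beta\rho}$.

\begin{lemma}[Division by $x_n$]\label{div}
The operator $x^+$ is an isometry of $Z^e_\rho$ onto $Z^o_\rho$, and $\|x^-f\|\le2\|x^+f\|$ for $f\in\mathcal H_l$. Multiplication by $x_n$ is an isomorphism of $Z^e_\rho$ onto $Z^o_\rho$. The product is a bounded bilinear map $Z^e_\rho\times W^j_\rho\to Z^j_\rho$ for $j=e,o$.
\end{lemma}
\begin{proof}
For $f\in\mathcal H_l$, integration by parts on the sphere gives
$$\|\nabla(x_nf)\|^2-l(l+n-2)\|x_nf\|^2=\int(1-x_n^2)|f|^2 .$$
Expanding $x_nf$, we obtain
$$(2l+n)\|x^+f\|^2=\|f\|^2+(2l+n-4)\|x^-f\|^2 .$$
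Since $\|x^-f\|\le\|f\|$, and $x^-f=0$ for $l=0$, it follows that
\begin{equation}\label{ladder}
\|f\|^2\le(2l+n)\|x^+f\|^2,\qquad\|x^-f\|\le2\|x^+f\| .
\end{equation}
Harmonic polynomials correspond one to one with their Cauchy data on $x_n=0$. So the even part of $\mathcal H_l$ and the odd part of $\mathcal H_{l+1}$ have the same dimension, and $x^+$ is a bijection between them. By \eqref{ladder}, $\|x^-f\|_{\rho,\sigma}\le2\rho^{-2}\|x^+f\|_{\rho,\sigma}$. As $\rho\ge2$, the operator $x_n=x^++x^-$ is invertible by a Neumann series.

The first inequality in \eqref{ladder} gives $Z^e_\rho\subset\A^{\sigma-1/2}_\rho$, hence $W^e_\rho\subset\A^\sigma_\rho$. The same argument with $\sigma+1$ in place of $\sigma$ shows that $W^o_\rho=x_nW^e_\rho$. For $\eta\in Z^e_\rho$ and $U\in W^e_\rho$, the function $(x_n\eta)U$ is odd and belongs to the algebra $\A^\sigma_\rho$. This bounds both $\eta U$ in $Z^e_\rho$ and $\eta(x_nU)$ in $Z^o_\rho$.
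\end{proof}

\subsection{Perturbed discs}\label{discs}

In the rest of this section $n=2$ and $k=1$, and $\sigma\ge3$ is the integer of Theorem \ref{plane}. Fix $0<a<b$, and put $L=\log(b/a)$ and $R_*=2b^2/a$. Let $\I$ be the Banach space of solutions of $\Delta I+I=0$ in $B_{R_*}$ that are continuous up to the boundary, with the supremum norm.

For $f(\theta)=\sum_{l\in\Z}f_le^{il\theta}$, define the algebras $A^\sigma$ and $A^\sigma_L$ by the norms
$$\sum_l(1+|l|)^\sigma|f_l|,\qquad\sum_l(1+|l|)^\sigma e^{|l|L}|f_l| .$$
Let $m(t)=\min(t,2L-t)$. On the cylinder $0\le t\le2L$, let $\B^\sigma$ be the algebra of functions with continuous Fourier coefficients and finite norm
$$\sum_l(1+|l|)^\sigma\sup_te^{|l|m(t)}|f_l(t)| .$$
Its traces on $t=L$ lie in $A^\sigma_L$.

Shapes are described by the conformal maps
$$P(\xi)=ae^{\xi+g(\xi)},\qquad\xi=t+i\theta,\qquad g=\sum_lg_le^{l\xi},$$
where $\|g\|=\sum_l(1+|l|)^\sigma\max(1,e^{2lL})|g_l|$ is small. Then $g\in\B^\sigma$, and $P$ embeds the cylinder in $B_{R_*}$. The images of $t=0$ and $t=L$ bound strictly convex $C^\sigma$ domains $K$ and $O$, with $\overline K\subset O$. On either curve, the condition $\partial_t(u\circ P)=\mu\,u\circ P$ is the impedance condition with
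\begin{equation}\label{lam}
\lambda=i\mu/|P'| .
\end{equation}
In particular, $\Re\lambda>0$ if and only if $\Im\mu<0$, and $\lambda$ is real if and only if $\mu$ is purely imaginary.

\begin{lemma}[Smooth dependence]\label{smooth}
Let $\mu_0\in A^{\sigma-1}$ be close to a fixed constant with negative imaginary part, and let $g$ be small. For $I\in\I$, let $u=I+u^s$ be the total field of $K$ with the impedance determined by $\mu_0$, and put $V=u\circ P$. Then $(V,V_t)\in\B^\sigma\times\B^{\sigma-1}$ depends smoothly on $(g,\mu_0,I)$, and so does $u^s$ on compact subsets of the exterior. Moreover,
$$|u^s(y)|\le C\|I\||y|^{-1/2}\qquad\mbox{for }|y|\ge R_* .$$
\end{lemma}
\begin{proof}
Let $\Phi(x)=\frac i4H_0(|x|)$ and
$$\mathcal SV(x)=\int_0^{2\pi}\big[V\,\partial_t\Phi(x-P)-\Phi(x-P)V_t\big]_{t=0}\,d\theta .$$
Consider the system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
-V_{tt}-V_{\theta\theta}=|P'|^2V&\mbox{for }0<t<2L,\\
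(1-\partial_t)V=(1-\mu_0)V&\mbox{at }t=0,\\
(\partial_t+i)V=(\partial_t+i)\big((I+\mathcal SV)\circ P\big)&\mbox{at }t=2L.
\end{array}\right.
\end{equation}
If $V$ solves it, Green's formula gives $V\circ P^{-1}=\mathcal SV+w$, where $w$ solves the Helmholtz equation in the whole interior of the outer curve. By the last line of \eqref{sys} and uniqueness for the interior impedance problem, $w=I$. Thus $I+\mathcal SV$ is the total field. In particular, $V=0$ when $I=0$.

The one-dimensional Green functions for the left-hand side of \eqref{sys} satisfy
$$(1+|l|)|G_l(t,t')|+|\partial_tG_l(t,t')|\le Ce^{-|l||t-t'|},$$
and $|m(t)-m(t')|\le|t-t'|$. Hence right-hand sides in $\mathcal X=\B^{\sigma-1}\times A^{\sigma-1}\times A^{\sigma-1}$ produce $(V,V_t)\in\B^\sigma\times\B^{\sigma-1}$. With the three right-hand sides as unknowns, \eqref{sys} becomes a linear equation in $\mathcal X$.

Its coefficients depend smoothly on $(g,\mu_0,I)$. For $|P'|^2$ this follows from the algebra property. For the last line, note that $I+\mathcal SV$ extends holomorphically, with uniform bounds, to a fixed complex neighbourhood of the circle $|x|=b^2/a$. Its Taylor expansion in $P-ae^\xi$ therefore converges in $A^{\sigma-1}$, together with that of its gradient.

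For $g=0$ and constant $\mu_0$, the operator is the identity minus a compact operator: the first two right-hand sides gain one derivative, and $\mathcal S$ is smoothing. It is injective, hence invertible, and it stays invertible for nearby data. All the assertions follow, with $u^s=\mathcal SV$.
\end{proof}

\subsection{A distant lens}

Let $\mathcal J\subset\I$ be the space of finite linear combinations of the functions $J_l(r)e^{il\theta}$, and write $p_j=e^{id_j\cdot x}$.

\begin{lemma}[One lens for several waves]\label{lens}
Let $d_1,\dots,d_J$ be distinct directions, let $\mathcal C$ be a compact subset of a finite-dimensional subspace of $\mathcal J^J$, and let $\delta>0$. There are $\varkappa>0$, a finite union $M$ of discs with disjoint closures outside $\overline{B_{2R_*}}$, and real positive impedances $\lambda_v$ on $\partial M$, constant on each circle and continuous in $v\in\mathcal C$, with the following properties. If $\K_vf$ denotes the field scattered by $(M,\lambda_v)$ for the incident field $f$, then in $B_{2R_*}$
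\begin{equation}\label{lensest}
\big|\varkappa^{-1}(p_j+\K_vp_j)-v_j\big|\le\delta,\qquad|\K_vf|\le\delta,
\end{equation}
for all $v\in\mathcal C$, all $j$, and every Helmholtz solution $f$ in $|y|>R_*$ with $|f(y)|\le|y|^{-1/2}$.
\end{lemma}
\begin{proof}
We first use an absorbing medium. Take $\varkappa=4/\delta$ and $C_\Phi=e^{i\pi/4}/\sqrt{8\pi}$. By the Jacobi--Anger formula,
$$\varkappa v_j(x)=iC_\Phi\int_{\mathbb S^1}a_j(\omega)e^{-i\omega\cdot x}d\omega,$$
with trigonometric polynomials $a_j$ that depend linearly on $v$. Choose $0\le\chi\in C_c^\infty(1,2)$ with $\int\chi(r)r^{1/2}dr=1$, and set
$$W_v(y)=R^{-3/2}\chi(|y|/R)\Big[C_1+2\Re\sum_{j'}a_{j'}(y/|y|)\,e^{-i|y|-id_{j'}\cdot y}\Big].$$
Here $C_1$ is so large that $W_v\ge0$ for all $v\in\mathcal C$, and $R$ is large. For the equation $\Delta u+u+iW_vu=0$, the field $w$ scattered from $f$ solves
\begin{equation}\label{LS}
w=\Phi*\big(iW_v(f+w)\big).
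\end{equation}
Convolution with $\Phi$ has norm at most $CR$ on $L^2(B_{2R})$ \cite{ah}, and $|W_v|\le CR^{-3/2}$. So \eqref{LS} is uniquely solvable by a Neumann series, with $\|w\|_{L^2}\le CR^{-1/2}\|f\|_{L^2}$. Here and in the next sentence, norms are taken over $R<|y|<2R$. For $x\in B_{2R_*}$ we have $\|\Phi(x-\cdot)\|_{L^2}\le CR^{1/2}$. Consequently, in $B_{2R_*}$,
\begin{align*}
w&=O(R^{-1/2})&&\mbox{if }|f(y)|\le|y|^{-1/2},\\
w&=\Phi*(iW_vp_j)+O(R^{-1/2})&&\mbox{if }f=p_j .
\end{align*}

In the last convolution, put $y=Rr\omega$ and insert
$$\Phi(x-y)=C_\Phi|y|^{-1/2}e^{i|y|-i\omega\cdot x}+O(R^{-3/2}).$$
The term containing $a_j$ gives $\varkappa v_j(x)$. Every other term carries a factor $e^{iRr\phi(\omega)}$, where $\phi$ is one of
$$1+\omega\cdot d_j,\qquad\omega\cdot(d_j-d_{j'})\quad(j'\ne j),\qquad2+\omega\cdot(d_j+d_{j'}).$$
Each such $\phi$ is nonzero almost everywhere. These terms therefore tend to zero uniformly, by the Riemann--Lebesgue lemma in $r$ and dominated convergence in $\omega$. Fix $R$ so large that \eqref{lensest} holds for the medium with $\delta/2$ in place of $\delta$.

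Now let $M_\eps$ be the union of the discs of radius $\eps^2$ centred at the points $y\in\eps\Z^2$ with $R\le|y|\le2R$. Give the circle about $y$ the impedance $(W_v(y)+\eps)/2\pi$. We claim that its scattered fields $w_\eps$ converge to those of the medium in $B_{2R_*}$, uniformly in $v$ and $f$. This is a simple case of Robin homogenization (compare \cite{cd}), and we include the argument.

By compactness, it suffices to consider a sequence $\eps\to0$ along which $v$ converges and $f$ converges in $C^1$ near the annulus. Functions in $H^1(B_{3R}\setminus\overline{M_\eps})$ extend to $H^1(B_{3R})$ with a uniform bound. If $Q$ is the square of side $\eps$ centred at $y$, and $w_Q$ is the mean of $w$ over $Q$, then
$$\int_{|x-y|=\eps^2}|w-w_Q|^2\le C\eps^2|\log\eps|\int_Q|\nabla w|^2 .$$
Hence, uniformly for $w,\varphi$ in bounded subsets of $H^1(B_{3R})$,
$$\int_{\partial M_\eps}\lambda_vw\overline\varphi-\int W_vw\overline\varphi\to0,\qquad
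\int_{\partial M_\eps}\partial_\nu f\,\overline\varphi=\int_{M_\eps}(\nabla f\cdot\nabla\overline\varphi-f\overline\varphi)\to0 .$$

Write the weak formulation in $B_{3R}$ using the radiating Dirichlet-to-Neumann map, whose real part is nonpositive. Since $\lambda_v$ is real, testing with $w_\eps$ gives $\|w_\eps\|_{H^1}\le C(1+\|w_\eps\|_{L^2})$. If the $L^2$ norms were unbounded, a normalized subsequence would converge to a nonzero solution of \eqref{LS} with $f=0$, which is impossible. So $w_\eps$ is bounded in $H^1$, and every weak limit solves \eqref{LS}. Interior regularity proves the claim. We take $M=M_\eps$ with $\eps$ small.
\end{proof}

\section{The inverse scattering problem}
\subsection{Concentric balls}

We begin with the static problem. Put $A_s=s\coth sT$, with $A_0=1/T$, and
$$\delta=\frac{q^2-p^2}{A_q-A_p},\qquad y^2=\delta A_p-p^2-\frac{\delta^2}4 .$$
As $T\to0$ we have $\delta=3/T+O(T)$ and $T^2y^2\to3/4$. So $y^2>0$ on an interval $1<\beta<\beta_n$.

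For $n=3$ one finds
$$y^2=\frac{\beta(\beta^2+\beta+1)}{(\beta^2-1)^2}-\frac14,$$
which is positive when $\beta+1/\beta<2+2\sqrt3$. For $n=2$ the condition reads $\coth T-1/T>T/4$. It holds for $T^2<15/4$, because $\coth T-1/T\ge T/3-T^3/45$. Thus we may take $\beta_2,\beta_3>5$.

Fix $\beta\in(1,\beta_n)$, choose $y>0$, and set
$$\mu_0^*=-\frac\delta2-iy,\qquad\mu_1^*=\frac\delta2-iy,\qquad c(s)=e^{-sT}\,\frac{s+\mu_1^*}{s+\mu_0^*}.$$
By construction, $\mu_0^*\mu_1^*+(\mu_1^*-\mu_0^*)A_s=s^2$ for $s=p$ and $s=q$. Equivalently,
\begin{equation}\label{match}
\frac1{c(s)}=\cosh sT+\mu_0^*\frac{\sinh sT}s=\frac{\sinh sT}s\,(A_s+\mu_0^*),\qquad s=p,q,
\end{equation}
where $\sinh(sT)/s$ means $T$ if $s=0$.

\begin{lemma}[Non-vanishing of the raising coefficients]\label{alpha}
Let
$$\alpha_l^\pm=c(p)c(l+p)-c(q)c(l+p\pm1).$$
Then $\inf_{l\ge0}\beta^l|\alpha_l^+|>0$ and $\sup_{l\ge0}\beta^l|\alpha_l^\pm|<\infty$.
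\end{lemma}
\begin{proof}
For $s=p,q$ we have $|A_s+\mu_0^*|^2=A_s^2-s^2$, so \eqref{match} gives $|c(p)|=|c(q)|=1$. The upper bound is clear, and
$$\beta^{l+p}\alpha^+_l\to c(p)-c(q)/\beta\ne0\qquad\mbox{as }l\to\infty .$$
It remains to show that no $\alpha_l^+$ vanishes.

By \eqref{match}, $c(p)/c(q)$ is a positive multiple of $(A_q+\mu_0^*)/(A_p+\mu_0^*)$, which is not real. Hence $\alpha_0^+=c(p)^2-c(q)^2\ne0$.

The function $f(s)=\log|c(s)|$ is smooth and odd on $\R$, and it vanishes at $0,\pm p,\pm q$. If $p=0$, then $f'(0)=-T+\delta/(\delta^2/4+y^2)=0$, so the zero at the origin is triple. In either case, Rolle's theorem gives four zeros of $f'$ in $(-q,q)$, counted with multiplicity. Now $f'$ is a rational function with numerator of degree four, and it tends to $-T$ at infinity. So $f'<0$ on $[q,\infty)$. For $l\ge1$ we conclude that $|c(l+p)|>|c(l+p+1)|$, and $\alpha_l^+\ne0$.
\end{proof}

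\begin{proposition}[Invertibility in the even class]\label{Pinv}
For $\rho$ large enough, the operator
$$\mathcal P\eta=c(p)\,x_n\,c(\Lambda)\eta-c(q)\,c(\Lambda)(x_n\eta)$$
is an isomorphism of $Z^e_\rho$ onto $Z^o_{\beta\rho}$.
\end{proposition}
\begin{proof}
On $\mathcal H_l$ we have $\mathcal P=\alpha_l^+x^++\alpha_l^-x^-$. By Lemmas \ref{div} and \ref{alpha}, the first term defines an isomorphism $Z^e_\rho\to Z^o_{\beta\rho}$ whose inverse is bounded independently of $\rho$. The second has norm at most $C\rho^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
After a dilation we may assume that $a=1$ and $k$ is small. After a rotation, $d_{1,2}=\cos\phi\,e_1\pm\sin\phi\,e_n$ with $0<\phi\le\pi/2$. The two plane waves span the same space as
$$I^e=\frac{e^{ikx_1\cos\phi}\cos(kx_n\sin\phi)}{p+N_p(k)},\qquad
I^o=\frac{e^{ikx_1\cos\phi}\sin(kx_n\sin\phi)}{2qk\sin\phi}.$$
For $j=e,o$ put
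$$I^j_t(\omega)=e^{pt}I^j(e^t\omega),\qquad F^j_t=\partial_tI^j_t+\N_tI^j_t,\qquad G^j=I^j_T-EI^j_0 .$$
Let $\psi^j$ represent the sum of $I^j$ and a radiating solution outside $B_1$, and let $U^j=\psi^j(0)$. Then
$$\partial_t\psi^j=F^j_t-\N_t\psi^j,\qquad\psi^j(T)=EU^j+G^j .$$
So the conditions $\partial_t\psi^j=\mu_0\psi^j$ at $t=0$ and $\partial_t\psi^j=\mu_1\psi^j$ at $t=T$ read
\begin{equation}\label{main}
(\N_0+\mu_0)U^j=F^j_0,\qquad(\N_T+\mu_1)(EU^j+G^j)=F^j_T,\qquad j=e,o.
\end{equation}
Fix $\rho$ as in Proposition \ref{Pinv}. We seek $\mu_0\in Z^e_\rho$, $\mu_1\in Z^e_{\beta\rho}$ and $U^j\in W^j_\rho$. By Lemma \ref{div}, \eqref{main} is a continuous quadratic equation with values in $\prod_j(Z^j_\rho\times Z^j_{\beta\rho})$.

\emph{The limit $k\to0$.} Let $s_e=p$, $s_o=q$, $Y^e=1$ and $Y^o=x_n$. Expand $I^j$ in its Taylor series in the algebra $\A^{\sigma+1}_{\beta\rho}$. Lemma \ref{low} gives $k/(p+N_p(k))\to0$, and then
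$$F^j_t\to e^{s_jt}Y^j\ \mbox{ in }Z^j_{\beta\rho},\qquad G^j\to\frac{\sinh s_jT}{s_j}\,Y^j\ \mbox{ in }W^j_{\beta\rho},$$
uniformly in $\phi$. When $n=2$, the limits for $j=e$ use $N_0(ke^t)/N_0(k)\to1$. Also $\N_t\to\Lambda$ and $E\to\beta^{-\Lambda}$ in the relevant operator norms. By \eqref{match}, the limiting equation has the solution
$$\mu_i=\mu_i^*,\qquad U^j=U^j_*=\frac{Y^j}{s_j+\mu_0^*},$$
and at this solution $EU^j+G^j=U^j_*/c(s_j)$.

\emph{The linearization.} At this solution, the linearized system for $(\eta_0,\eta_1,V^e,V^o)$ is
$$(\Lambda+\mu_0^*)V^j+\eta_0U^j_*=f^j,\qquad(\Lambda+\mu_1^*)\beta^{-\Lambda}V^j+\eta_1U^j_*/c(s_j)=g^j .$$
The operator $\Lambda+\mu_0^*:W^j_\rho\to Z^j_\rho$ is invertible. Eliminating $V^j$, we get
$$\eta_1Y^j-c(s_j)\,c(\Lambda)(\eta_0Y^j)=\tilde g^j,$$
where $\tilde g^j\in Z^j_{\beta\rho}$ is a constant multiple of $g^j-c(\Lambda)f^j$. The equation for $j=e$ gives $\eta_1=c(p)c(\Lambda)\eta_0+\tilde g^e$. The equation for $j=o$ then becomes
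$$\mathcal P\eta_0=\tilde g^o-x_n\tilde g^e .$$
By Proposition \ref{Pinv}, the linearization is an isomorphism.

\emph{Conclusion.} By the implicit function theorem, \eqref{main} has a solution for all $k<\eps_0(n,\beta)$, and $\mu_i\to\mu_i^*$ uniformly on the sphere as $k\to0$. The functions
$$\lambda_1=i(\mu_0-p),\qquad\lambda_2=i(\mu_1-p)/\beta$$
are real analytic, and their real parts are positive if $\eps_0$ is small. The fields represented by $\psi^e$ and $\psi^o$ satisfy the impedance condition with $\lambda_1$ on $\partial B_1$ and with $\lambda_2$ on $\partial B_\beta$. So do the linear combinations whose incident parts are the two plane waves. By uniqueness for \eqref{Sc}, these combinations are the total fields of both balls.
\end{proof}

\subsection{Planar obstacles}

Let $n=2$. After a dilation we may assume $k=1$. Given $a<b$ and constants $\mu_0,\mu_1$ with negative imaginary parts, let $\M$ be the set of $l\in\Z$ for which the problem
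\begin{equation}\label{radial}
\begin{gathered}
R''+\frac{R'}r+\Big(1-\frac{l^2}{r^2}\Big)R=0,\\
aR'(a)=\mu_0R(a),\qquad bR'(b)=\mu_1R(b)
\end{gathered}
\end{equation}
has a nonzero solution $R_l$. We normalize it by $R_l(a)=1$, so that $R_{-l}=R_l$. For every $l\in\Z$ put
$$c_l=\frac{H_l(b)}{H_l(a)}\,\frac{N_l(b)+\mu_1}{N_l(a)+\mu_0}.$$
Then $c_{-l}=c_l$, and $e^{|l|L}c_l\to1$ as $|l|\to\infty$. Since the Wronskian of $R_m$ and $H_m$ with respect to $\log r$ is constant, $c_m=1/R_m(b)$ for $m\in\M$.

\begin{lemma}[Reference annuli]\label{ref}
The parameters can be chosen in either of the following ways.
\begin{description}
\item[(I)] $\M=\{0,\pm m_0\}$ with $m_0\ge1$, $c_0^2\ne c_{m_0}^2$, and $\Im(A\overline B)\ne0$, where
$$A=c_0-c_{m_0}\cosh m_0L,\qquad B=c_{m_0}(c_0\cosh m_0L-c_{m_0}).$$
\item[(II)] $\M=\{\pm1\}$, the constants $\mu_0,\mu_1$ are purely imaginary, $1+b^2+\mu_1^2\ne0$, and $\Re\big(c_1^2\int_a^brR_1^2\,dr\big)\ne0$. In this case we put $m_0=1$.
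\end{description}
\end{lemma}
\begin{proof}
We let $a\to\infty$ with $b-a\to\ell=\pi/2$. Write $x=r-a$, $z=l^2/a^2$, $\hat\mu_0=\mu_0/a$ and $\hat\mu_1=\mu_1/b$. The differential equation tends to $R''=(z-1)R$, locally uniformly in $z\in\mathbb C$.

(I) Take $a=m_0$ an integer and $b=a+\ell$. The limiting solutions for $z=0$ and $z=1$ are $\cos x+\hat\mu_0\sin x$ and $1+\hat\mu_0x$. Their logarithmic derivatives agree at $x=\ell$ when $\hat\mu_0^2+\ell\hat\mu_0+1=0$. This equation has the simple root $-e^{i\vartheta}$, where $\vartheta=\arccos(\pi/4)$. By Rouch\'e's theorem, for large $a$ we can choose $\hat\mu_0\to-e^{i\vartheta}$ and $\hat\mu_1\to e^{-i\vartheta}$ so that $0,\pm m_0\in\M$. Then
$$c_0\to-e^{-i\vartheta},\qquad c_{m_0}\to-e^{-2i\vartheta},\qquad m_0L\to\ell .$$
In particular, $c_0^2\ne c_{m_0}^2$ for large $a$. Moreover, $A\overline B\to e^{i\vartheta}(\cosh\ell-e^{i\vartheta})^2$, whose imaginary part is
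$$\sin\vartheta\,\big((\cosh\ell-\ell)^2-1\big).$$
This is nonzero, because $0<\cosh\frac\pi2-\frac\pi2<0.95$.

(II) Take $\hat\mu_0=-2i$ and solve the initial value problem with $l=1$. The solution $R_1$ tends to $\cos x-2i\sin x$, whose modulus has a nondegenerate maximum at $x=\ell$. Let $b$ be the nearby critical point of $|R_1|$, and put $\hat\mu_1=R_1'(b)/R_1(b)$. Then $\hat\mu_1$ is purely imaginary and tends to $-i/2$. Hence $(1+b^2+\mu_1^2)/b^2\to3/4$, and
$$a^{-1}\Re\Big(c_1^2\int_a^brR_1^2\,dr\Big)\to\frac{3\pi}{16}.$$

It remains to exclude other elements of $\M$. Multiply \eqref{radial} by $r\overline R$, integrate, and apply the trace inequality on $[a,b]$. This shows that $z$ is bounded for $l\in\M$, uniformly in $a$. Such a $z$ is a zero of the entire function $R'(b)-\hat\mu_1R(b)$. In both cases $\hat\mu_0\hat\mu_1\to-1$, so this function tends to
$$z\,\frac{\sinh\ell w}w+(\hat\mu_0-\hat\mu_1)\cosh\ell w,\qquad w^2=z-1,$$
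with the limiting values of $\hat\mu_i$. Note that $\sinh(\ell w)/w>0$ for $z\ge0$.

In case (I) we have $\hat\mu_0-\hat\mu_1=-\ell$. The function $z-\ell w\coth\ell w$ is strictly convex for $z>-3$, by the partial fraction expansion of $\coth$. So the only zeros in $[0,\infty)$ are $0$ and $1$, and they are simple. In case (II) we have $\hat\mu_0-\hat\mu_1=-3i/2$, and the only zero in $[0,\infty)$ is a simple one at $0$. By Hurwitz's theorem, for large $a$ the only zeros in the relevant bounded interval are those already constructed.
\end{proof}

Fix a reference annulus for the case under consideration. Label the given directions by the elements of $\M$. For $m\in\M$, let $I^0_m$ be the multiple of $J_m(r)e^{im\theta}$ whose total field for the disc $B_a$ is $R_m(r)e^{im\theta}$.

We now let $g$ vary near $0$, and we let $\mu_0\in A^{\sigma-1}$ and $\mu_1\in A_L^{\sigma-1}$ vary near the reference constants. In case (II), $\mu_0$ and $\mu_1$ are restricted to purely imaginary functions. For $I=(I_m)\in\I^{\M}$, let $V_m$ be the field given by Lemma \ref{smooth} for the incident field $I_m$, and set
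$$F_m(g,\mu_0,\mu_1,I)=(\partial_tV_m-\mu_1V_m)\big|_{t=L}.$$
Then $F=(F_m)$ is a smooth map into $\mathcal Z=(A^{\sigma-1}_L)^{\M}$, all spaces being regarded as real Banach spaces. It vanishes at the reference configuration. The equation $F=0$ says that all the fields satisfy the impedance condition on $\partial O$.

The integral $\int(V_m\partial_tV_{m'}-V_{m'}\partial_tV_m)\,d\theta$ is independent of $t$ and vanishes at $t=0$. Therefore
\begin{equation}\label{green}
\int_0^{2\pi}(V_mF_{m'}-V_{m'}F_m)\big|_{t=L}\,d\theta=0\qquad(m,m'\in\M).
\end{equation}
Let $\mathcal Z_0\subset\mathcal Z$ be the subspace defined by \eqref{green} with the reference fields $R_m(b)e^{im\theta}$ in place of $V_m$. It has finite codimension and contains the range of $DF$, the derivative of $F$ at the reference configuration.

Consider a variation $(\dot g,\dot\mu_0,\dot\mu_1)$, and write $\dot g=h+i\tilde h$ with $h,\tilde h$ real. Let $h^0,h^1$ be the traces of $h$ on $t=0$ and $t=L$. On these two circles, where $r=a$ and $r=b$ respectively, put
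$$\tau^i=\dot\mu_i-\mu_ih_t+(r^2+\mu_i^2)h^i\qquad(i=0,1).$$
For $l>0$ we have
$$2h^0_l=\dot g_l+\overline{\dot g_{-l}},\qquad2e^{lL}h^1_l=e^{2lL}\dot g_l+\overline{\dot g_{-l}} .$$
So any real $h^0\in A^\sigma$ and $h^1\in A^\sigma_L$ with equal means come from some $\dot g$, which depends boundedly on them. In case (I), $\tau^0\in A^{\sigma-1}$ and $\tau^1\in A_L^{\sigma-1}$ are then arbitrary. In case (II), $\tau^i=i\eta^i+(r^2+\mu_i^2)h^i$ with arbitrary real $\eta^i$ in the same spaces.

\begin{lemma}[The linearized equations]\label{lin}
Write $\dot F_m=R_m(b)\sum_lf_{m,l}\,e^{i(m+l)\theta}$. If $I$ is kept fixed, then
\begin{equation}\label{fml}
f_{m,l}=c_mc_{m+l}\big(\tau^0_l-m(m+l)h^0_l\big)-\big(\tau^1_l-m(m+l)h^1_l\big).
\end{equation}
Varying $I_m$ by $J_{m+l}(r)e^{i(m+l)\theta}$ changes only the coefficient $f_{m,l}$, and the change is nonzero if $m+l\notin\M$.
\end{lemma}
\begin{proof}
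Let $V=R_me^{im\theta}$, and let $\dot u$ be the derivative of the total field at fixed points of the plane. Then $\dot V=\dot u+hV_t+\tilde hV_\theta$. We have $\tilde h_t=-h_\theta$ and $V_{tt}=(m^2-r^2)V$. On the two circles this gives
$$(\partial_t-\mu_i)\dot V-\dot\mu_iV=(\partial_t-\mu_i)\dot u-\big(\tau^i-m^2h^i+imh^i_\theta\big)V .$$
The left-hand side is zero for $i=0$ and equals $\dot F_m$ for $i=1$. If $I$ is fixed, $\dot u$ is radiating. In the mode $m+l$, its datum $(\partial_t-\mu_1)\dot u$ on $r=b$ is then $c_{m+l}$ times its datum $(\partial_t-\mu_0)\dot u$ on $r=a$. This proves \eqref{fml}.

The stated variation of $I_m$ produces a nonzero separated solution that satisfies the condition on $r=a$. It satisfies the condition on $r=b$ only if $m+l\in\M$.
\end{proof}

\begin{proposition}[Surjectivity]\label{onto}
There is a finite-dimensional subspace $\mathcal E\subset\mathcal J^{\M}$ such that $DF$, with the variations of $I$ restricted to $\mathcal E$, maps onto $\mathcal Z_0$ and has a bounded linear right inverse.
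\end{proposition}
\begin{proof}
\emph{High modes.} For $l>0$, the equations \eqref{fml} with indices $\pm l$ form a square real-linear system. Use the unknowns
$$x^0=m_0l\,h^0_l,\qquad x^1=e^{lL}m_0l\,h^1_l,\qquad y^0_\pm=\tau^0_{\pm l},\qquad y^1_\pm=e^{lL}\tau^1_{\pm l}.$$
In case (II), replace $\tau^i$ by $i\eta^i$ in the definition of $y^i_\pm$; the difference is $O(|x^i|/l)$. Put $\epsilon=m/m_0$ and $\gamma_\epsilon=c_me^{-mL}$. Multiply the expressions for $f_{m,l}$ and $f_{-m,-l}$ by $e^{lL}$. As $l\to\infty$, the system converges to one whose homogeneous equations are
\begin{equation}\label{limit}
y^1_+-\epsilon x^1=\gamma_\epsilon(y^0_+-\epsilon x^0),\qquad y^1_--\epsilon\overline{x^1}=\gamma_\epsilon(y^0_--\epsilon\overline{x^0}).
\end{equation}
Note that $|\gamma_1|\ne|\gamma_{-1}|$.

In case (I), $\epsilon\in\{0,\pm1\}$. Eliminating $y^0_+$ and $y^1_+$ gives
$$(2\gamma_0-\gamma_1-\gamma_{-1})\,x^1=\big(\gamma_0(\gamma_1+\gamma_{-1})-2\gamma_1\gamma_{-1}\big)\,x^0,$$
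that is, $Ax^1=Bx^0$. In the same way, $A\overline{x^1}=B\overline{x^0}$. Since $\Im(A\overline B)\ne0$, we get $x^0=x^1=0$. Then all $y^i_\pm$ vanish, because $\gamma_1\ne\gamma_{-1}$.

In case (II), $\epsilon=\pm1$ and $y^i_-=-\overline{y^i_+}$. Compare the conjugate of the second equation in \eqref{limit} with the first equation for $-\epsilon$. This gives
$$(\overline{\gamma_\epsilon}-\gamma_{-\epsilon})(y^0_++\epsilon x^0)=0\qquad(\epsilon=\pm1),$$
and again all the unknowns vanish.

So the systems have uniformly bounded inverses for $l\ge l_0$, where we take $l_0>2m_0$. Summing over $l$, we can match all coefficients $f_{m,l}$ with $|l|\ge l_0$ by a bounded linear choice of variations, without affecting the other coefficients.

\emph{Low modes.} Finitely many coefficients remain. By Lemma \ref{lin}, those with $m+l\notin\M$ can be adjusted independently by varying $I$, and this defines $\mathcal E$. The others form the matrix
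$$(f_{m,-m-m'})_{m,m'\in\M},$$
and membership in $\mathcal Z_0$ means exactly that this matrix is symmetric. We must show that every symmetric matrix is attained.

In case (I) take $\dot g=0$, so that
$$f_{m,-m-m'}=c_mc_{m'}\tau^0_{-m-m'}-\tau^1_{-m-m'} .$$
The six unordered pairs $\{m,m'\}$ have distinct sums, except for $\{0,0\}$ and $\{m_0,-m_0\}$. These two are separated because $c_0^2\ne c_{m_0}^2$.

In case (II), the diagonal entries are attained with $h^0=\eta^0=0$. They are then the Fourier coefficients of index $\mp2$ of
$$-i\eta^1-(1+b^2+\mu_1^2)h^1,$$
and $1+b^2+\mu_1^2$ is real and nonzero. For the off-diagonal entry $f_{1,0}=f_{-1,0}$, a constant $\eta^1$ gives every purely imaginary value. The variation $\dot g=1$, $\eta^0=\eta^1=0$ gives
$$f_{1,0}=-c_1^2\Big[(r^2-1)R_1^2+(rR_1')^2\Big]_a^b=-2c_1^2\int_a^brR_1^2\,dr,$$
which has nonzero real part. These variations involve only the indices $0,\pm m_0,\pm2m_0$, so they leave the high modes unchanged.
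\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Choose a finite-dimensional complement $\mathcal Z_1$ of $\mathcal Z_0$, and let $\Pi$ be the projection onto $\mathcal Z_0$ along $\mathcal Z_1$. By Proposition \ref{onto} and the implicit function theorem, there is $\delta_0>0$ with the following property. For $e\in\I^{\M}$ with $\max_m\|e_m\|\le\delta_0$, there are $g,\mu_0,\mu_1$ and $v\in I^0+\mathcal E$, continuous in $e$ and close to the reference values, such that
$$\Pi F(g,\mu_0,\mu_1,v+e)=0 .$$
Thus $F\in\mathcal Z_1$. For the reference fields, the linear conditions \eqref{green} have only the zero solution in $\mathcal Z_1$. This remains true for nearby fields $V_m$. Hence $F=0$, provided $\delta_0$ is small.

Let $u^s_m$ be the field scattered by $K$ for the incident field $v_m+e_m$. By Lemma \ref{smooth}, $|u^s_m(y)|\le C_0|y|^{-1/2}$ for $|y|\ge R_*$, uniformly in $e$. Apply Lemma \ref{lens} with a compact set $\mathcal C\subset I^0+\mathcal E$ containing all the values $v(e)$, and with $\delta=\delta_0/(1+C_0)$. Define
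$$\mathcal T(e)_m=\varkappa^{-1}(p_m+\K_vp_m)-v_m+\K_vu^s_m,\qquad v=v(e).$$
By \eqref{lensest}, $\mathcal T(e)_m$ is a Helmholtz solution in $B_{2R_*}$ that is bounded there by $\delta_0$. So $\mathcal T$ is a continuous map of the closed ball of radius $\delta_0$ in $\I^{\M}$ into a compact subset of that ball. By Schauder's theorem it has a fixed point $e$.

For this $e$, put
$$u_m=p_m+\varkappa u^s_m+\K_v(p_m+\varkappa u^s_m).$$
This function solves the Helmholtz equation outside $\overline{K\cup M}$, and $u_m-p_m$ is radiating. By the definition of $\K_v$, it satisfies the impedance condition on $\partial M$. In $B_{R_*}\setminus K$, the fixed point equation gives
$$u_m=\varkappa(v_m+e_m+u^s_m).$$
Therefore $u_m$ satisfies the impedance condition on $\partial K$ and, since $F=0$, also on $\partial O$. The impedances on these curves are given by \eqref{lam}. They are of class $C^{\sigma-1}$, they have positive real parts, and in case (II) they are real. By uniqueness for \eqref{Sc}, $u_m$ is the total field of both $K\cup M$ and $O\cup M$ for the direction $d_m$. The two obstacles thus have the same far field pattern for each of the given directions.
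\end{proof}

\end{document}
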